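# The Crouzeix constant of the quarter-plane, and the convex domains with constant 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every convex domain containing the numerical range of a matrix is now known to be a complete 2-spectral set for it. We study the best constant for a given domain. We prove that for a quarter-plane it is $\sqrt2$, as conjectured, and we determine it within 3.1% for every narrower sector. We also find all convex domains whose constant equals 2. The bounded ones are exactly the ellipses.

## 1. Introduction

Let $\Omega\neq\mathbb C$ be a nonempty open convex set, and let $W(A)$ denote the numerical range of $A$. As in [1, 6], put

$$C(\Omega)=\sup\{\|f(A)\| : A\text{ a square matrix},\ W(A)\subset\Omega,\ f\text{ rational},\ |f|\le1\text{ on }\Omega\}.$$

Define $C_{cb}(\Omega)\ge C(\Omega)$ in the same way with matrix-valued $f$. For $0<\alpha\le\pi/2$ write

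$$S_\alpha=\{z\ne0:|\arg z|<\alpha\},\qquad \gamma=1-2\alpha/\pi .$$

### Previous results

Crouzeix and Palencia [9] proved $C_{cb}(\Omega)\le1+\sqrt2$. In 2026, Jin [10] and Lorist and Schwenninger [12] proved Crouzeix's conjecture $C(\Omega)\le2$, and OpenAI [13] proved $C_{cb}(\Omega)\le2$.

These theorems do not determine the constant of an individual domain. The classical exact values are 1 for a half-plane and 2 for a disk [1, 6]. To my knowledge, no exact value strictly between 1 and 2 was known, and no bounded domain was known to have constant less than 2.

The problem for sectors goes back to Crouzeix and Delyon [8]. The best closed-form bounds I know are

$$\frac{\pi\sin\alpha}{2\alpha}\le C(S_\alpha)\le\min\Big\{2,\ \frac{\pi-\alpha}{\alpha},\ 1-\frac\alpha\pi+\sqrt{2-\frac{4\alpha}{\pi}+\frac{\alpha^2}{\pi^2}}\Big\};$$

see [6, 7]. The exact constant for $2\times2$ matrices improves the lower bound slightly, for example from $\pi/2$ to $1.5876\ldots$ in the limiting case of a strip [6].

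For the quarter-plane these bounds read $\sqrt2\le C(S_{\pi/4})\le1.781$, and the conjectured value is $\sqrt2$ (see [6, 15]). Zeng [15] recently proved the bound $\sqrt2$ for several families of Blaschke products of degree two, and records the general case as open.

### New results

**Theorem 1.** $C(S_{\pi/4})=C_{cb}(S_{\pi/4})=\sqrt2$.

Beckermann and Crouzeix [2] proved that the spectral constant of an intersection of two disks equals that of a sector with the same angle. So Theorem 1 gives a sharp two-disk von Neumann inequality. Suppose the disks $D_j=\{|z-c_j|\le r_j\}$, $j=1,2$, meet at right angles, and a Hilbert space operator $T$ satisfies $\|T-c_j\|\le r_j$. Then $\|p(T)\|\le\sqrt2\max_{D_1\cap D_2}|p|$ for every polynomial $p$.

Theorem 1 is the case $\gamma=1/2$ of the next result.

**Theorem 2.** For $0<\alpha\le\pi/4$,

$$2^{\gamma}\le C(S_\alpha)\le C_{cb}(S_\alpha)\le2\sqrt\gamma .$$

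For $\pi/4\le\alpha\le\pi/2$, $C_{cb}(S_\alpha)\le\sqrt2$.

The ratio $2\sqrt\gamma/2^\gamma$ is always less than $1.031$.

**Theorem 3.** The following are equivalent:

1. $C(\Omega)=2$.
2. $C_{cb}(\Omega)=2$.
3. $\Omega$ is the interior of an ellipse (possibly a circle), or $\Omega$ is unbounded and contains no sector.

Moreover, if $\Omega$ contains a sector of angle $2\alpha$, then $C_{cb}(\Omega)\le2\sqrt{1-\alpha/\pi}$.

For example, each convex polygon has a constant smaller than 2 that is valid in all dimensions.

### Method and credit

Bickel and Gorkin [3] study Crouzeix's inequality through model spaces and compressed shifts. In [3, §5] they intertwine a matrix with a function of a compressed shift and transport von Neumann's inequality through the intertwiner. The cost is the condition number of the intertwiner.

Our argument resembles this transport, with intertwiners generated by the singular vectors of $f(A)$. We never invert them, and compare only Hilbert–Schmidt norms (Lemma 4). Comparing such quadratic quantities of a singular pair is, as I understand it, the strategy of [13], and I regard inequality (9) below as a form of that argument. It is reproved here.

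The main new ingredients are the sectoriality of $U\mapsto AU(A^*)^{-1}$ in §3 and the rigidity argument in §5. The example in §4 is modelled on Tsikalas's weighted shifts for the annulus [14].

### Two standard facts

**(a)** *The definition of $C(\Omega)$ is unchanged if all holomorphic $f$ with $|f|\le1$ are allowed.* Assume $0\in\Omega$, and take a nonconstant affine $\ell$ with $\operatorname{Re}\ell>0$ on $\Omega$. For $0<t<1$ and $\varepsilon>0$, the function $f(tz)/(1+\varepsilon\ell(z))$ is continuous on the closure of $\Omega$ in the sphere. Mergelyan's theorem then shows that $f$ is a locally uniform limit of rational functions bounded by 1 on $\Omega$.

**(b)** *If $W(A)\subset S_\alpha$, then $W(A^t)\subset S_{t\alpha}$ for $0<t\le1$, and $W(\log A)\subset\{|\operatorname{Im}z|<\alpha\}$.* By von Neumann's inequality, $\operatorname{Re}g(A)$ is positive definite if $\operatorname{Re}g>0$ on an open half-plane containing $W(A)$. Apply this to the two half-planes whose intersection is $S_\alpha$.

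## 2. The intertwining lemma

Let $A$ be a $d\times d$ matrix with $W(A)\subset\Omega$. Let $F=(f_{ij})$ be an $m\times m$ holomorphic function with $\|F\|\le1$ on $\Omega$, and suppose $\kappa=\|F(A)\|>0$. A top singular pair of $F(A)$ consists of nonzero tuples $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$ of vectors in $\mathbb C^d$ with

$$\sum_jf_{ij}(A)x_j=\kappa y_i,\qquad \sum_if_{ij}(A)^*y_i=\kappa x_j. \tag{1}$$

We regard $x,y$ as $d\times m$ matrices and put $X=xx^*$, $Y=yy^*$.

Let $\mathcal M$ be a space of holomorphic functions on $\Omega$, normed by the $L^2$ norm of their boundary values for some positive measure on $\partial\Omega$. Assume that $f_{ij}\mathcal M\subset\mathcal M$ and that $h\mapsto h(A)$ is bounded on $\mathcal M$. For tuples $u,v$ define

$$\Gamma_u:\mathcal M^m\to\mathbb C^d,\qquad \Gamma_uh=\sum_jh_j(A)u_j,$$

$$E(u,v)=\sum_{i,j}\ \sup_{h\in\mathcal M,\ \|h\|\le1}|\langle h(A)u_j,v_i\rangle|^2 .$$

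Thus $E(u,v)$ is the squared Hilbert–Schmidt norm of $v^*\Gamma_u$. When $\mathcal M=H^2(\mathbb D)$ and $m=1$, the kernel of $\Gamma_u$ is $\Theta H^2$ for a finite Blaschke product $\Theta$, and $\Gamma_u$ intertwines the compressed shift on $H^2\ominus\Theta H^2$ with $A$.

**Lemma 4.** $\kappa^2\big(E(x,x)+E(y,y)\big)\le2E(x,y)$.

*Proof.* Multiplication by $F$, and by its transpose $F^T$, is contractive on $\mathcal M^m$.

By (1), $\kappa\langle\Gamma_yh,y_k\rangle=\langle\Gamma_x(F^Th),y_k\rangle$. Take the squared norms of these functionals of $h\in\mathcal M^m$ and sum over $k$. This gives $\kappa^2E(y,y)\le E(x,y)$.

Likewise (1) gives

$$\kappa\sum_j\langle h_j(A)x_k,x_j\rangle=\sum_i\langle(Fh)_i(A)x_k,y_i\rangle,$$

and hence $\kappa^2E(x,x)\le E(x,y)$. ∎

## 3. Sectors: the upper bounds

Let $\Omega=S_\alpha$ with $\theta:=2\alpha\le\pi/2$. Let $\mathcal M$ consist of the functions

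$$h(z)=\int_{\mathbb R}u(s)z^{is}\,ds,\qquad \|h\|^2=\int_{\mathbb R}|u(s)|^2\cosh(\theta s)\,ds<\infty .$$

By the Paley–Wiener theorem, this is the Hardy space of a strip in the variable $\log z$. Its norm is a constant multiple of the norm of $L^2(\partial S_\alpha,|dz|/|z|)$. Since $\|A^{is}\|=O(e^{\alpha'|s|})$ for some $\alpha'<\alpha$, we have $h(A)=\int u(s)A^{is}ds$, and Lemma 4 applies.

Give the $d\times d$ matrices the inner product $\langle U,V\rangle=\operatorname{tr}(UV^*)$. On this space define

$$L(U)=(\log A)U-U(\log A)^*,\qquad \Delta=e^L,\qquad\text{so that}\qquad \Delta(U)=AU(A^*)^{-1}.$$

The spectrum of $L$ lies in $\{|\operatorname{Im}\xi|<\theta\}$, and $e^{isL}(U)=A^{is}U(A^{is})^*$. For $U=uu^*$ and $V=vv^*$ we therefore have

$$\langle e^{isL}U,V\rangle=\sum_{i,j}|\langle A^{is}u_j,v_i\rangle|^2\ge0,\qquad E(u,v)=\int_{\mathbb R}\frac{\langle e^{isL}U,V\rangle}{\cosh\theta s}\,ds. \tag{2}$$

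**Lemma 5.** The numerical range of $\Delta$ lies in $\overline{S_\theta}$.

*Proof.* Since $W(A)\subset S_\alpha$, we can write $A=e^{i\alpha}P+e^{-i\alpha}Q$ with $P,Q\ge0$. The matrix

$$U(A^*)^{-1}U^*=(UA^{-1})\,A\,(UA^{-1})^*$$

then has the form $e^{i\alpha}P'+e^{-i\alpha}Q'$ with $P',Q'\ge0$. Hence

$$\langle\Delta U,U\rangle=e^{i\theta}\operatorname{tr}(PP')+\operatorname{tr}(PQ'+QP')+e^{-i\theta}\operatorname{tr}(QQ').$$

All these traces are nonnegative, and $\overline{S_\theta}$ is a convex cone because $\theta\le\pi/2$. ∎

Put

$$\varphi(s)=\frac{\sinh(\pi-\theta)s}{\sinh\pi s},\qquad \mathcal T=\int_{\mathbb R}\varphi(s)e^{isL}\,ds .$$

We use the classical Fourier integral

$$\int_{\mathbb R}\varphi(s)e^{is\xi}\,ds=\frac{\sin\theta}{\cosh\xi-\cos\theta},\qquad|\operatorname{Im}\xi|<\theta .$$

Partial fractions in $e^\xi$ give

$$\mathcal T=(ie^{-i\theta}\Delta-i)^{-1}+(-ie^{i\theta}\Delta+i)^{-1}.$$

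By Lemma 5, both operators being inverted have nonnegative real part. So do their inverses, and hence so does $\mathcal T$.

Expand $\operatorname{Re}\langle\mathcal T(X-Y),X-Y\rangle\ge0$. By (2), the four inner products that occur are nonnegative. Dropping $\langle\mathcal TY,X\rangle$, we obtain

$$\langle\mathcal TX,Y\rangle\le\langle\mathcal TX,X\rangle+\langle\mathcal TY,Y\rangle. \tag{3}$$

Since $0\le\pi-2\theta<\pi$, convexity of $\sinh$ on $[0,\infty)$ gives

$$\frac12\le\varphi(s)\cosh\theta s=\frac12+\frac{\sinh(\pi-2\theta)s}{2\sinh\pi s}\le1-\frac\theta\pi=\gamma. \tag{4}$$

Combining (2), (3), (4) and Lemma 4,

$$\tfrac12E(x,y)\le\langle\mathcal TX,Y\rangle\le\gamma\big(E(x,x)+E(y,y)\big)\le\frac{2\gamma}{\kappa^2}E(x,y).$$

We have $E(x,x)>0$ by (2), so $E(x,y)>0$ by Lemma 4. Therefore $\kappa^2\le4\gamma$, which proves $C_{cb}(S_\alpha)\le2\sqrt\gamma$.

If $\pi/4<\alpha\le\pi/2$, put $t=\pi/(4\alpha)$. By (b), the quarter-plane estimate just proved applies to $A^t$ and $F(z^{1/t})$. It gives $\|F(A)\|\le\sqrt2$.

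## 4. Sectors: the lower bound

Fix $T>0$ and $0<b<\pi$, and put

$$V(s)=\sum_{n\in\mathbb Z}\frac1{\cosh b(s-(2n+1)T)},\qquad \rho=V^{2\alpha/\pi}.$$

On $|\operatorname{Im}s|\le1/2$, every term of $V$ has argument in $[-b/2,b/2]$. So on this strip $\rho$ is holomorphic, bounded and $2T$-periodic, with values in $S_\alpha$. It is positive on $\mathbb R$. Also

$$V(T)\ge1,\qquad V(0)\le4\sum_{n\ge0}e^{-(2n+1)bT}=\frac2{\sinh bT}. \tag{5}$$

Let $\hat h(s)=\int_0^\infty h(r)r^{-is}\,dr/r$ be the Mellin transform. The formula $\langle g,h\rangle_\rho=\int_{\mathbb R}\hat g\,\overline{\hat h}\,\rho\,ds$ defines an equivalent inner product on $L^2((0,\infty),dr/r)$.

Let $\mathcal D$ be the space of holomorphic $h$ on $S_\alpha$ such that $z^nh$ is bounded for every $n\in\mathbb Z$. It is dense in this $L^2$ space, since it contains the functions $(\log z)^ne^{-(\log z)^2}$, $n\ge0$. For $h\in\mathcal D$, the function $\hat h$ is entire and $\widehat{zh}(s)=\hat h(s+i)$. Rotating the ray of integration shows that $\hat h$ decays exponentially in horizontal strips. Shifting the contour, we get for $0\neq h\in\mathcal D$

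$$\langle zh,h\rangle_\rho=\int_{\mathbb R}\hat h(s+i)\,\overline{\hat h(\bar s)}\,\rho(s)\,ds=\int_{\mathbb R}|\hat h(s+\tfrac i2)|^2\rho(s-\tfrac i2)\,ds\in S_\alpha .$$

Let $f=p/q$ be a rational function in lowest terms with $|f|\le1$ on $S_\alpha$. Let $0\ne h\in\mathcal D$ and $g=h/q\in\mathcal D$. Take $n\ge\max(\deg p,\deg q)$, and let $A$ be the $\rho$-orthogonal compression of multiplication by $z$ to $\operatorname{span}\{g,zg,\dots,z^ng\}$. Then $W(A)\subset S_\alpha$, $q(A)g=h$ and $p(A)g=fh$. Hence

$$\|fh\|_\rho\le C(S_\alpha)\|h\|_\rho .$$

By (a), dominated convergence and density, this holds for all holomorphic $f$ bounded by 1 on $S_\alpha$ and all $h\in L^2(dr/r)$.

Take $f(z)=(z^{iT}+z^{-iT})/(2\cosh\alpha T)$, so that

$$\widehat{fh}(s)=\frac{\hat h(s-T)+\hat h(s+T)}{2\cosh\alpha T}.$$

Let $\hat h$ be the indicator function of $\bigcup_{n=1}^M[2nT,2nT+\delta]$, with $0<\delta<T$. Then $\widehat{fh}=1/\cosh\alpha T$ on the intervals $[(2n+1)T,(2n+1)T+\delta]$, $1\le n<M$. Letting $\delta\to0$ and $M\to\infty$, and using (5), we find

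$$C(S_\alpha)^2\ge\frac{\rho(T)}{\rho(0)\cosh^2\alpha T}\ge\frac{(\frac12\sinh bT)^{2\alpha/\pi}}{\cosh^2\alpha T}.$$

Let $b\to\pi$ and then $T\to\infty$. The right side tends to $4^{1-2\alpha/\pi}=4^\gamma$. This completes the proofs of Theorems 1 and 2. ∎

## 5. Bounded domains

In this section $\Omega$ is bounded and $F$ is rational. Let $\omega$ be normalized Lebesgue measure on the unit circle $\mathbb T$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm of a matrix, and for the associated $L^2(\omega)$ norm of a function.

### 5.1. Faber polynomials

Let $\psi(w)=cw+b_0+b_1w^{-1}+\cdots$, $c>0$, map $\{|w|>1\}$ conformally onto the exterior of $\Omega$. We identify a function $h$ on $\partial\Omega$ with $h\circ\psi$ on $\mathbb T$. We use the following classical facts (see [5, 11]).

- By convexity, $\psi'(w)=c\exp\big(2\int\log(1-\zeta/w)\,d\nu(\zeta)\big)$ for a probability measure $\nu$ on $\mathbb T$. In particular $|\psi'|\le4c$.
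- The Faber polynomials are defined by $w\psi'(w)/(\psi(w)-z)=\sum_{k\ge0}\Phi_k(z)w^{-k}$ for $z\in\Omega$. The leading term of $\Phi_k$ is $(z/c)^k$.
- For $k\ge1$, $\Phi_k(\psi(w))=w^k+\sum_{j\ge1}c_{kj}w^{-j}$, with the Grunsky symmetry $jc_{kj}=kc_{jk}$.

Let $K$ be the integral operator on $(\mathbb T,\omega)$ with the double-layer kernel

$$K(w,\zeta)=2\operatorname{Re}\frac{\zeta\psi'(\zeta)}{\psi(\zeta)-\psi(w)}\ge0 .$$

For $Z\subset\mathbb T$, the number $\pi K1_Z(w)$ is the angle that $\psi(Z)$ subtends at $\psi(w)$. Except at the countably many corners,

$$K1=1,\qquad K(w^k)=\Phi_k-w^k=\sum_{j\ge1}c_{kj}w^{-j}\quad(k\ge1). \tag{6}$$

The second identity is the usual jump relation. Indeed, for $z\in\Omega$, the generating function shows that $\pi\Phi_k(z)$ is the integral of $\zeta^k$ against the angle of view from $z$. As $z\to\psi(w)$, an angle $\pi$ concentrates at $\zeta=w$.

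Since the kernel is real, (6) shows that $K$ preserves the mean of every trigonometric polynomial. So the kernel has integral 1 in each variable almost everywhere, and $K$ is a contraction on $L^2(\omega)$.

**Lemma 6.** The norm $q$ of $K$ on the functions of mean zero is less than 1.

*Proof.* Choose a disk $D(z_0,2\eta)\subset\Omega$. Write $K=K_1+K_2$, where $K_2$ is the part of the kernel with $|\psi(\zeta)-\psi(w)|\ge\eta$. This part is bounded, so $K_2$ is compact.

A ray from $\psi(w)$ through $D(z_0,\eta)$ leaves $\Omega$ at distance at least $\eta$ from $\psi(w)$. Hence $K_21\ge\delta$ for some constant $\delta>0$, and Schur's test gives $\|K_1\|\le\sqrt{1-\delta}$. So the essential norm of $K$ is less than 1.

If $q=1$, there is therefore a nonzero $u$ of mean zero with $\|Ku\|_2=\|u\|_2$. Then equality holds a.e. in $|Ku|^2\le K|u|^2$. Thus, for a.e. $w$, the function $u$ is a.e. constant on $\{\zeta:K(w,\zeta)>0\}$. Up to a null set, this is the part of $\partial\Omega$ off the tangent line at $\psi(w)$.

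Take two such points with different tangent lines. The two corresponding parts cover $\partial\Omega$ except for at most one point. They overlap in an arc, since $\partial\Omega$ is not contained in two lines. Hence $u$ is constant, a contradiction. ∎

Define $\mathcal C\big(\sum_{n\in\mathbb Z}u_nw^n\big)=\sum_{n\ge0}u_n\Phi_n$. With $u_+=\sum_{n\ge1}u_nw^n$, formula (6) gives the orthogonal decomposition $\mathcal Cu=u_0+u_++Ku_+$. Hence $\mathcal C$ is bounded on $L^2(\omega)$, with

$$\|\mathcal Cu\|_2^2=|u_0|^2+\|u_+\|_2^2+\|Ku_+\|_2^2\le|u_0|^2+(1+q^2)\|u_+\|_2^2. \tag{7}$$

### 5.2. An inequality with remainder

Let $\mathcal M$ be the space of functions holomorphic near $\overline\Omega$, with the norm of $L^2(\omega)$. On $\mathbb T$ define the bounded functions

$$R(w)=w\psi'(w)(\psi(w)-A)^{-1}=\sum_{k\ge0}\Phi_k(A)w^{-k},\qquad \mu=R+R^* .$$

Since $w\psi'(w)$ is an outward normal and $W(A)\subset\Omega$, we have $\mu\ge0$. Also $\int\mu\,d\omega=2I$. For $k\ge1$ it follows that $\Phi_k(A)=\int w^k\mu\,d\omega$ has norm at most 2.

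Cauchy's formula reads $\int hR\,d\omega=h(A)$ for $h\in\mathcal M$. Consequently

$$\int u\,g(A)R\,d\omega=\int(\mathcal Cu)\,gR\,d\omega\qquad(g\in\mathcal M,\ u\in L^2(\omega)), \tag{8}$$

because both sides equal $\sum_{n\ge0}u_ng(A)\Phi_n(A)$.

Put $a=x^*x$, $r=y^*Rx$, $s=x^*Ry$, and

$$N=\|x^*x\|_2^2+\|y^*y\|_2^2,\qquad P=\sum_{k\ge1}\big(\|x^*\Phi_k(A)x\|_2^2+\|y^*\Phi_k(A)y\|_2^2\big).$$

Expanding $\|\mu^{1/2}(X-Y)\mu^{1/2}\|_2^2\ge0$ and using Parseval's identity gives

$$2\|y^*\mu x\|_2^2\le\|x^*\mu x\|_2^2+\|y^*\mu y\|_2^2=4N+2P .$$

Now $y^*\mu x=r+s^*$. The Fourier series of $r$ and $s^*$ overlap only in their constant terms, which both equal $y^*x$. So $\|y^*\mu x\|_2^2\ge\|r\|_2^2+\|s\|_2^2$. Cauchy's formula gives $E(x,y)\le\|r\|_2^2$. By Lemma 4,

$$\kappa^2\big(E(x,x)+E(y,y)\big)+2\|s\|_2^2\le4N+2P. \tag{9}$$

Testing on the polynomials $\sum u_n\Phi_n$ and using (7) gives $E(x,x)+E(y,y)\ge N+P/(1+q^2)$. Therefore

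$$\Big(\frac{\kappa^2}{1+q^2}-2\Big)P+2\|s\|_2^2\le(4-\kappa^2)N. \tag{10}$$

In particular $\kappa\le2$. Thus $C_{cb}(\Omega)\le2$, and the same follows for unbounded domains by truncation.

### 5.3. Constant 2 forces a symmetry

**Lemma 7.** If $C_{cb}(\Omega)=2$, then the matrix

$$B_{lk}=\int\Phi_l\;\mathcal C(\overline{\Phi_k})\,d\omega\qquad(k,l\ge1)$$

is Hermitian.

*Proof.* Take a sequence of data $(A,F,x,y)$, of arbitrary sizes, with $\kappa\to2$. Replacing the data by $(A^T,F^T,\bar y,\bar x)$ if necessary, and scaling $x,y$ by a common factor, we may assume

$$\|y^*y\|_2\le\|a\|_2=1 .$$

Then $N\le2$. By (10) and Lemma 6, $P\to0$ and $\|s\|_2\to0$.

Let $\bar F$ be the entrywise conjugate of $F$. By (1),

$$\int\bar h\,R^*y\bar F\,d\omega=\kappa\,h(A)^*x\qquad(h\in\mathcal M). \tag{11}$$

Put $D=\mu^{1/2}(x-y\bar F)a^{1/2}$. Then

$$\|D\|_2^2=2-2\operatorname{Re}\int\operatorname{tr}(a\,x^*\mu y\bar F)\,d\omega+\int\operatorname{tr}(a\,F^Ty^*\mu y\bar F)\,d\omega .$$

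By (11) with $h=1$, the first integral differs from $\kappa$ by at most $\|s\|_2$. The second is at most $\|y^*\mu y\|_2\le\sqrt{4+2P}$. Hence $\|D\|_2\to0$.

Fix $g=\Phi_l$ and $h=\Phi_k$, and consider

$$J=\int\bar h\,\operatorname{tr}\big[a\,x^*g(A)\,\mu\,(x-y\bar F)\big]\,d\omega .$$

We have $\|\mu^{1/2}g(A)^*xa^{1/2}\|_2^2=2\|g(A)^*xa^{1/2}\|_2^2\le8$. By Cauchy–Schwarz, $|J|\le\sqrt8\,\|h\|_\infty\|D\|_2\to0$.

Now write $\mu=R^*+R$ and split $J$ into three terms.

- By Cauchy's formula and (11), the term containing $R^*$ equals $(1-\kappa)M_{lk}$, where $M_{lk}=\operatorname{tr}[a\,x^*\Phi_l(A)\Phi_k(A)^*x]$.
- By (8), the term containing $Rx$ equals $\int g\,\mathcal C(\bar h)\operatorname{tr}(a\,x^*Rx)\,d\omega$. It tends to $B_{lk}$, because $\|\operatorname{tr}(a\,x^*Rx)-1\|_2\le\sqrt P$.
- By (8) applied entrywise, the term containing $Ry$ equals $-\int g\operatorname{tr}[s\,\mathcal C(\bar h\bar Fa)]\,d\omega$. Its modulus is at most $\sqrt2\,\|g\|_\infty\|h\|_\infty\|s\|_2$, which tends to 0.

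Thus $(\kappa-1)M_{lk}\to B_{lk}$. Each matrix $M$ is Hermitian, so $B$ is Hermitian. ∎

### 5.4. The symmetry forces an ellipse

Suppose $B$ is Hermitian. By (6), the matrix $G=(c_{kj})_{k,j\ge1}$ is a contraction on $\ell^2$, so the sums below converge absolutely. We have $\mathcal C(\overline{\Phi_k})=\sum_j\overline{c_{kj}}\,\Phi_j$ and $\int\Phi_l\Phi_j\,d\omega=c_{lj}+c_{jl}$. Hence

$$B_{lk}=\sum_j\overline{c_{kj}}\,c_{lj}+(\bar GG)_{kl}.$$

The first sum is Hermitian in $(l,k)$, so $\bar GG$ is Hermitian. By the Grunsky symmetry,

$$(\bar GG)_{kl}=\frac1l\sum_jj\,\overline{c_{kj}}\,c_{lj},\qquad \overline{(\bar GG)_{lk}}=\frac1k\sum_jj\,\overline{c_{kj}}\,c_{lj}.$$

For $k\ne l$ these can agree only if both vanish. Therefore

$$\bar GG=\Lambda=\operatorname{diag}(\lambda_k),\qquad \lambda_k=\frac1k\sum_jj|c_{kj}|^2 .$$

Conjugating gives $G\bar G=\Lambda$, so $\Lambda G=G\bar GG=G\Lambda$. In other words,

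$$c_{kj}\ne0\ \Longrightarrow\ \lambda_k=\lambda_j. \tag{12}$$

The columns of $G$ have norm at most 1, so Cauchy–Schwarz gives $\lambda_k=\sum_j\overline{c_{kj}}c_{jk}\le\|K(w^k)\|_2$. By the Riemann–Lebesgue lemma and bounded convergence, $\lambda_k\to0$.

Note that $c_{1j}=b_j/c$. If $\lambda_1=0$, then $b_j=0$ for all $j\ge1$, and $\Omega$ is a disk.

If $\lambda_1>0$, only finitely many $j$ have $\lambda_j=\lambda_1$. By (12) there is a largest $n\ge1$ with $b_n\ne0$. The lowest term of the Laurent polynomial $\Phi_k(\psi(w))$ is then $(b_n/c)^kw^{-kn}$, so $c_{k,kn}\ne0$ for every $k$. By (12),

$$\lambda_1=\lambda_n=\lambda_{n^2}=\cdots .$$

Since $\lambda_k\to0$, this forces $n=1$. Thus $\psi(w)=cw+b_0+b_1/w$, and $\partial\Omega$ is an ellipse.

### 5.5. Ellipses have constant 2

This direction is elementary. Normalize $\psi(w)=w+b/w$ with $0\le b<1$. Let $T_n$ be Crabb's matrix [4], the weighted shift $e_0\to e_1\to\dots\to e_n$ with weights $\sqrt2,1,\dots,1,\sqrt2$. Its numerical range is the closed unit disk. So $A=T_n+bT_n^*$ has numerical range $\overline\Omega$.

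Since $A$ is tridiagonal and $\Phi_n$ is monic of degree $n$, we have $\langle\Phi_n(A)e_0,e_n\rangle=2$. On the other hand, $\Phi_n(\psi(w))=w^n+b^nw^{-n}$, so $|\Phi_n|\le1+b^n$ on $\Omega$. Using $tA$ with $t\uparrow1$ and then letting $n\to\infty$ gives $C(\Omega)=2$.

This proves Theorem 3 for bounded domains.

## 6. Unbounded domains

### 6.1. Domains containing a sector

After a rigid motion, $0\in\Omega$ and $\overline\Omega+S_\alpha\subset\Omega$. Fix $A$, a rational $F$, and a singular pair $x,y$. Apply §5.2 to $\Omega_t=\Omega\cap\{|z|<t\}$ and let $t\to\infty$. The numbers $\kappa$ and $N$ do not depend on $t$. Since $\Omega_t$ contains $[0,t)$, its capacity $c$ satisfies $t/4\le c\le t$.

*Step 1: $P\to\infty$.* We have $\int\log|\psi|\,d\omega=\log c$, so $\int\log(t/|\psi|)\,d\omega\le\log4$. The integrand is nonnegative. Hence $\omega\{|\psi|<M\}\to0$ for each fixed $M$.

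Take $z_1\notin\overline\Omega$ and $h(z)=1/(z-z_1)$. Then $\|h\|_2\to0$. But $\langle h(A)x_j,x_j\rangle\ne0$ whenever $x_j\ne0$, because $z_1\notin W(A)$. So $E(x,x)\to\infty$. Since $E(x,x)\le\|x^*Rx\|_2^2\le N+P$, we get $P\to\infty$.

*Step 2: an angle estimate.* Fix $0<\varepsilon<1$ and let $Z=\{w\in\mathbb T:|\psi(w)|<\varepsilon t\}$. We claim that

$$K1_Z\le\gamma':=\max(\gamma,\varepsilon)\quad\text{a.e.}$$

If $|\psi(w)|=t$, then $\psi(Z)$ subtends an angle at most $2\arcsin\varepsilon\le\pi\varepsilon$ at $\psi(w)$. If $|\psi(w)|<t$, the rays from $\psi(w)$ with directions in $S_\alpha$ stay in $\Omega$, so they leave $\Omega_t$ on the circle $|z|=t$. Then $\psi(Z)$ subtends an angle at most $\pi-2\alpha$. This proves the claim.

*Step 3: conclusion.* Let $u$ be the vector of the complex conjugates of all entries of $x^*(R-I)x$ and $y^*(R-I)y$. It has only positive frequencies, and $\|u\|_2^2=P$. Testing on $\mathcal Cu$, which lies in the closure of the polynomials, and using (7) and (8), we get

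$$E(x,x)+E(y,y)\ge\frac{P^2}{P+\|Ku\|_2^2}.$$

Off $Z$ we have $\|R\|\le4t/(\varepsilon t-\|A\|)=O(1)$, so $u=O(1)$ there. Also $|K(1_Zu)|^2\le(K1_Z)\,K|u|^2$. Hence $\|Ku\|_2\le\sqrt{\gamma'P}+O(1)$.

Insert these estimates in (9), divide by $P$, and let $t\to\infty$. This gives $\kappa^2\le2(1+\gamma')$. Letting $\varepsilon\to0$,

$$C_{cb}(\Omega)\le\sqrt{2(1+\gamma)}=2\sqrt{1-\alpha/\pi}<2 .$$

### 6.2. Domains containing no sector

Let $\Sigma=\{|\operatorname{Im}z|<1\}$. Facts (a) and (b) give $C(\Sigma)\ge C(S_\alpha)$ for every $\alpha$. Letting $\alpha\to0$ in Theorem 2 shows that $C(\Sigma)=2$.

Let $\Omega$ be unbounded and contain no sector. Rotate it so that $\Omega+[0,\infty)\subset\Omega$. For large $t$, its vertical section over $t$ is a bounded interval $(\beta_-(t),\beta_+(t))$. The functions $\beta_+$ and $-\beta_-$ are concave and nondecreasing. Their slopes tend to 0, since otherwise $\Omega$ would contain a sector. In particular $\beta_+(t)-\beta_-(t)=o(t)$.

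Translate and dilate $\Omega$ so that this section becomes the segment $(-i,i)$. The resulting domains $\Omega^t$ converge to $\Sigma$ as $t\to\infty$. By Carathéodory's kernel theorem, their Riemann maps $\chi_t:\Omega^t\to\mathbb D$, normalized at 0, converge locally uniformly to the Riemann map $\chi$ of $\Sigma$.

Suppose $W(A)\subset\Sigma$ and $|f|\le1$ on $\Sigma$. Then $W(A)\subset\Omega^t$ for large $t$, and $(f\circ\chi^{-1}\circ\chi_t)(A)\to f(A)$. Since $C(\Omega^t)=C(\Omega)$, fact (a) gives $C(\Omega)\ge C(\Sigma)=2$. This completes the proof of Theorem 3. ∎

## 7. What remains open

The exact value of $C(S_\alpha)$ is not determined here for $\alpha\ne\pi/4,\pi/2$. I conjecture that the lower bound $2^{1-2\alpha/\pi}$ is exact for $\alpha<\pi/4$. For bounded non-elliptical domains, Theorem 3 shows that the constant is less than 2 but does not evaluate it.

## References

1. C. Badea, M. Crouzeix, B. Delyon, Convex domains and K-spectral sets, *Math. Z.* 252 (2006), 345–365.
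2. B. Beckermann, M. Crouzeix, A lenticular version of a von Neumann inequality, *Arch. Math.* 86 (2006), 352–355.
3. K. Bickel, P. Gorkin, Blaschke products, level sets, and Crouzeix's conjecture, arXiv:2112.06321.
4. M. J. Crabb, The powers of an operator of numerical radius one, *Michigan Math. J.* 18 (1971), 253–256.
5. Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.
6. M. Crouzeix, Some constants related to numerical ranges, *SIAM J. Matrix Anal. Appl.* 37 (2016), 420–442.
7. M. Crouzeix, Numerical ranges and spectral sets: the unbounded case, arXiv:2509.19792.
8. M. Crouzeix, B. Delyon, Some estimates for analytic functions of strip or sectorial operators, *Arch. Math.* 81 (2003), 559–566.
9. M. Crouzeix, C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, *SIAM J. Matrix Anal. Appl.* 38 (2017), 649–655.
10. S. Jin, The numerical range is a 2-spectral set, Preprints.org 202607.1919 (2026).
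11. T. Kővári, Ch. Pommerenke, On Faber polynomials and Faber expansions, *Math. Z.* 99 (1967), 193–206.
12. E. Lorist, F. L. Schwenninger, A solution to Crouzeix's conjecture, arXiv:2608.03841.
13. OpenAI, A direct proof of the complete Crouzeix inequality, preprint, 26 September 2026.
14. G. Tsikalas, A note on a spectral constant associated with an annulus, *Oper. Matrices* 16 (2022), 95–99.
15. Z. Zeng, Fixed convex-lens spectral constants: Möbius reduction, sharp model theorems, and angle-dependent bounds, arXiv:2609.25027.
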